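\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eb{{\mathbf e}}
\def\Pc{{\mathcal P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}
\title{Chains of integers and counterexamples \\
on roots of Ehrhart polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higashitani realized $\binom{d+n}{d}+m\binom{d+n-k}{d}$ as an Ehrhart polynomial
whenever $2k \leq d+1$, and found by computer that it can have a root of real part
greater than $d-1$. In this paper, we prove his theorem by a direct count of chains
of integers, without any Ehrhart theory. We also show by hand that such a root occurs
in every dimension $d \geq 15$, with real part of order $d^2$.
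\end{abstract}

\maketitle

\section*{Introduction}

The conjecture of \cite{BDDPS} that the roots of Ehrhart polynomials lie in a
narrow vertical strip was disproved by Higashitani \cite{Hig} and by
Ohsugi and Shibata \cite{OS}. The purpose of this paper is to give a simpler proof of
the main theorem of \cite{Hig}, and to remove the computer from its application.

We begin with the notation. A convex polytope $\Pc \subset \RR^N$ is called
{\em integral} if its vertices belong to $\ZZ^N$. For a positive integer $n$, put
$$i(\Pc,n)=|n\Pc \cap \ZZ^N|.$$
Ehrhart \cite{Ehr} showed that this function agrees with a polynomial of degree
$d=\dim \Pc$, the {\em Ehrhart polynomial} of $\Pc$. Its coefficients in the basis
$\binom{d+n-j}{d}$, $0 \leq j \leq d$, form the {\em $\delta$-vector} of $\Pc$.
Writing $\Re$ for the real part, we can state the conjecture of
Beck, De Loera, Develin, Pfeifle and Stanley as follows.

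\begin{Conjecture}[{\cite[Conjecture 1.4]{BDDPS}}]\label{conj}
If $\Pc$ is an integral convex polytope of dimension $d$ and $i(\Pc,\alpha)=0$,
then $-d \leq \Re(\alpha) \leq d-1$.
\end{Conjecture}

The conjecture holds for real roots \cite{BDDPS} and for $d \leq 5$ \cite{BDDPS,BD}.
Braun and Develin \cite{BD} observed that $\binom{n+5}{5}+33\binom{n}{5}$ has a root
outside the strip, but that it is not an Ehrhart polynomial.
Higashitani proved that certain polynomials of the same shape are Ehrhart polynomials
(Theorem \ref{main} below), and his machine computations then gave counterexamples
for $15 \leq d \leq 100$.

His proof goes through the $\delta$-vector. It sets aside the case $k=1$, reduces
to $d=2k-1$ by a lemma on raising the dimension, and exhibits $m$ integer points in
the fundamental parallelepiped of a simplex. The volume formula and the nonnegativity
of $\delta$-vectors then show that nothing else contributes.
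The shortest other route we know is that of Batyrev and Hofscheier \cite{BH1,BH2},
who classify the polytopes with these $\delta$-vectors. There one encodes a simplex
by a finite subgroup of $(\RR/\ZZ)^{d+1}$, reads off the $\delta$-vector by the
parallelepiped formula, and converts it to the Ehrhart polynomial.

In Section 1, we count the integer points themselves, for all $m,d,k$ at once.
The only tool is the number of ways to write an integer as an ordered sum of
nonnegative integers. In Section 2, which is not needed for Theorem \ref{main},
one application of Rouch\'e's theorem gives counterexamples for all $d \geq 15$.
(See Example \ref{ex}.) This includes the range $d \geq 101$ and the quadratic
growth of the real parts, both of which are predicted but not proved in \cite{Hig}.

\section{A family of integral simplices}

The aim of this section is a self-contained proof of the following

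\begin{Theorem}[{\cite[Theorem 1.1]{Hig}}]\label{main}
For all integers $m \geq 1$, $d \geq 2$ and $1 \leq k \leq \lfloor (d+1)/2 \rfloor$,
some integral $d$-simplex $\Pc \subset \RR^d$ satisfies
\begin{equation}\label{ehrhart}
i(\Pc,n)=\binom{d+n}{d}+m\binom{d+n-k}{d}.
\end{equation}
\end{Theorem}

\subsection{How to count chains}

We first recall an elementary count.

\begin{Lemma}\label{chain}
Let $n \geq 1$ and $0 \leq s \leq d$. If $s$ prescribed inequalities in
$$0 \leq u_1 \leq u_2 \leq \cdots \leq u_d \leq n$$
are required to be strict, then there are $\binom{d+n-s}{d}$ solutions $u \in \ZZ^d$.
\end{Lemma}

\begin{proof}
Take the $d+1$ gaps $u_1,u_2-u_1,\ldots,n-u_d$ and subtract $1$ from the $s$
prescribed ones. This is a bijection onto the $(d+1)$-tuples of nonnegative integers
with sum $n-s$. (For $n<s$ there are none, and the binomial coefficient is $0$.)
\end{proof}

\subsection{A proof of Theorem \ref{main}}

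Let $\eb_1,\ldots,\eb_d$ be the standard basis of $\RR^d$. Since $2k-1 \leq d$, we may set
$$\Delta=\{y \in \RR^d : 0 \leq y_1 \leq \cdots \leq y_d \leq 1\},
\qquad v=\frac{\eb_1+\eb_3+\cdots+\eb_{2k-1}}{m+1}.$$
The lattice $\Lambda=\ZZ^d+\ZZ v$ has the basis $v,\eb_2,\ldots,\eb_d$, and it contains
the vertices of the simplex $\Delta$, which are $(0,1)$-vectors. Let $\Pc$ be $\Delta$
written in the coordinates of this basis. Then $\Pc$ is an integral $d$-simplex and
$i(\Pc,n)=|n\Delta \cap \Lambda|$.

Every point of $\Lambda$ is uniquely of the form $u+rv$ with $u \in \ZZ^d$ and
$r \in \{0,1,\ldots,m\}$. For $r=0$, it lies in $n\Delta$ if and only if
$$0 \leq u_1 \leq u_2 \leq \cdots \leq u_d \leq n.$$
For each of the other $m$ values of $r$, the number $\varepsilon=r/(m+1) \in (0,1)$
is added to $u_1,u_3,\ldots,u_{2k-1}$. For integers $a$ and $b$, the inequality
$a \leq b+\varepsilon$ means $a \leq b$, while $a+\varepsilon \leq b$ means $a<b$.
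So the condition becomes
$$0 \leq u_1 < u_2 \leq u_3 < u_4 \leq \cdots,$$
that is, the same chain with a strict inequality just after each of
$u_1,u_3,\ldots,u_{2k-1}$. By Lemma \ref{chain}, the first chain has $\binom{d+n}{d}$
solutions and the second has $\binom{d+n-k}{d}$. This is \eqref{ehrhart}. \qed

\begin{Remark}{\em
The simplex is not new. The barycentric coordinates of $\Delta$ are the gaps of the
chain, so its group in the sense of \cite{BH2} is generated by
$(1,-1,\ldots,1,-1,0,\ldots,0)/(m+1)$. For $d=2k-1$ it is therefore unimodularly
equivalent to the simplex of \cite{Hig}.
The devices are also old. Refining the lattice while fixing the simplex appears in
\cite{Pay} and \cite{BH2}, the splitting into cosets is the idea behind the
parallelepiped formula, and chains with prescribed strict inequalities are basic in
Stanley's theory of $P$-partitions \cite{Sta}.
The simplification comes from choosing coordinates in which each coset is
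visibly counted by one term of \eqref{ehrhart}.
}\end{Remark}

\section{Counterexamples of Conjecture \ref{conj} in all dimensions $d \geq 15$}

We now locate one root of \eqref{ehrhart}. Put
$$b=\frac{d-k+1}{2}, \qquad a_j=b+j \quad (0 \leq j \leq k-1), \qquad z=n+b.$$
Then $n-j=z-a_j$ and $n+d-j=z+a_{k-1-j}$. Taking out the common factors of the two
binomial coefficients, we obtain
\begin{equation}\label{factor}
d!\; i(\Pc,n)=\prod_{j=1}^{d-k}(n+j) \cdot
\left(\prod_{j=0}^{k-1}(z+a_j)+m\prod_{j=0}^{k-1}(z-a_j)\right).
\end{equation}
Hence it is enough to solve $\prod_j (z+a_j)/(z-a_j)=-m$. For large $z$, the logarithm
of the left side is close to $2\sum_j a_j/z=kd/z$. A similar approximation is used
in \cite{BHW} and \cite{BD} for polynomials whose roots all have real part $-1/2$.
In our case, the error turns out to move the root to the right.

\begin{Theorem}\label{root}
Let $d \geq 15$, $k=\lfloor (d+1)/2 \rfloor$ and $8 \leq m \leq 23$, and put
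$\ell=\log m$. Then the polynomial \eqref{ehrhart} has a root $\alpha$ with
\begin{equation}\label{bound}
\Re(\alpha)>\frac{\ell}{\ell^2+\pi^2}\,kd-\frac{d-k+1}{2}.
\end{equation}
\end{Theorem}

\begin{proof}
Set $L=\ell-\pi\sqrt{-1}$ and $z_0=kd/L$. Then $e^L=-m$, and the right side of
\eqref{bound} is $\Re(z_0)-b$. Since $2<\ell<\pi$, we have $|L|^2<20$ and
$0<\arg z_0<\pi/3$. Let $A=a_{k-1}=(d+k-1)/2$. From $A<3d/4$ and $k \geq 8$ we get
$$\frac{A^2}{|z_0|^2}<\frac{9}{16}\cdot\frac{20}{64}<\frac{3}{16}.$$
Let $D$ be the closed disc $|z-z_0| \leq |z_0|/8$. For $z \in D$ and $0 \leq t \leq A$,
write $z^2-t^2=z_0^2(1+\eta)$, where $\eta=\eta(z,t)$. Then
$$|\eta| \leq \frac{2}{8}+\frac{1}{64}+\frac{3}{16}<\frac12.$$
In particular $z^2 \neq t^2$, and the function
$$E(z)=\frac{2}{L}\sum_{j=0}^{k-1}\int_0^{a_j}\frac{t^2\,dt}{z^2-t^2}
=\frac{2}{kd}\sum_{j=0}^{k-1}\int_0^{a_j}\frac{t^2\,dt}{z_0(1+\eta)}$$
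is holomorphic near $D$. It has the following two properties on $D$.
\begin{itemize}
\item $\Re(E(z))>0$. Indeed, $|\arg(z_0(1+\eta))|<\pi/3+\pi/6=\pi/2$.
\item $|E(z)|<|z_0|/8$. Indeed, $|1+\eta|>1/2$ and $\sum_j a_j^3 \leq A^2kd/2$ give
$|E(z)| \leq 2A^2/(3|z_0|)$.
\end{itemize}
By the second property and Rouch\'e's theorem, $z-z_0-E(z)$ has, like $z-z_0$,
a zero in $D$. Call it $z$. By the first property, $\Re(z)>\Re(z_0)$. Moreover,
$$\sum_{j=0}^{k-1}\int_0^{a_j}\frac{2z\,dt}{z^2-t^2}
=\frac1z\sum_{j=0}^{k-1}\int_0^{a_j}\left(2+\frac{2t^2}{z^2-t^2}\right)dt
=\frac{kd+LE(z)}{z}=L.$$
The integrand on the left is the logarithmic derivative of $(z+t)/(z-t)$ with respect
to $t$. Exponentiating therefore gives $\prod_j (z+a_j)/(z-a_j)=-m$.
By \eqref{factor}, $\alpha=z-b$ is the required root.
\end{proof}

\begin{Example}\label{ex}{\em
We combine Theorems \ref{main} and \ref{root}. Note that the right side of
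\eqref{bound} increases with $k$, and that $k \geq d/2$.

(a) Let $m=21$. Since $3<\ell<10/3$, we have $3(\ell^2+10)<19\ell$, and so
$\ell/(\ell^2+\pi^2)>3/19$. For $d=15$ this gives $\Re(\alpha)>360/19-4>14$.
For $d \geq 16$ we have $3d/38>5/4$, and thus
$$\Re(\alpha)>\frac{3d^2}{38}-\frac{d}{4}-\frac12>d-1.$$
Therefore {\em Conjecture \ref{conj} fails in every dimension $d \geq 15$}.

(b) Let $m=9$, the value used in \cite{Hig}. Since $2<\ell<5$, we have
$\ell^2+10<7\ell$, and so $\ell/(\ell^2+\pi^2)>1/7$. For $d=17$ this gives
$\Re(\alpha)>153/7-9/2>17$, and for $d \geq 18$ it gives
$$\Re(\alpha)>\frac{d^2}{14}-\frac{d}{4}-\frac12>d.$$
This proves, for all $d \geq 17$, the inequality $\Re(\alpha)>d$ found numerically
in \cite{Hig}.
}\end{Example}

\begin{Remark}{\em
Braun \cite{Bra} proved that every root $\alpha$ of the Ehrhart polynomial of a
$d$-dimensional integral convex polytope satisfies $|\alpha+1/2| \leq d(d-1/2)$.
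Together with Example \ref{ex}, this shows that the supremum of the real parts of
such roots has exact order $d^2$.
}\end{Remark}

\begin{Remark}{\em
For $m=9$ and $d=30,50,100$, the right side of \eqref{bound} is about $59.3$, $173.9$
and $722.0$, in agreement with the values $59$, $174$ and $722$ computed in \cite{Hig}.
For $m=9$ and $d=15,16$, however, it is slightly less than $d-1$. In these two
dimensions our counterexamples are those with $m=21$, and we do not reprove
the computation of \cite{Hig} that $m=9$ already suffices.
}\end{Remark}

\end{document}
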